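\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Transcendental multiplier sequences]{Transcendental multiplier sequences and a characterization of the Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that if a system of orthogonal polynomials has a non-trivial multiplier sequence whose terms are not, up to sign, the values of a polynomial, then it is the Hermite system, up to an affine change of variable. No regularity is assumed of the measure or of the sequence.\newline {\bf MSC 30C15, 26C10, 42C05}
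\end{abstract}
\maketitle

\section{Introduction}
P\'olya and Schur \cite{ps} determined the operators $x^n\mapsto\gamma_nx^n$ which preserve the reality of zeros, and so tied this algebraic question to a class of transcendental entire functions. Following Tur\'an's work on Hermite expansions, Bleecker and Csordas \cite{BC} asked for the corresponding theory in other bases.

\begin{defn}
Let $\mathcal P=\{P_n\}_{n=0}^\infty$ be a basis of $\R[x]$. A real sequence $\{\gamma_n\}$ is a \emph{$\mathcal P$-multiplier sequence} if the linear operator $T[P_n]=\gamma_nP_n$ maps real-rooted polynomials to real-rooted polynomials or to zero. It is \emph{trivial} if it vanishes outside two consecutive indices. We call it \emph{transcendental} if it is non-trivial and no polynomial interpolates $\{|\gamma_n|\}$.
\end{defn}

Piotrowski \cite{P} characterized the Hermite multiplier sequences. Many are transcendental, and Forg\'acs and Piotrowski \cite{FP} described the infinite order differential operators to which these give rise. For other orthogonal bases the evidence has pointed the other way. Br\"and\'en and Ottergren \cite{BO} showed that the Laguerre bases have no transcendental multiplier sequence. Geometric sequences were examined for the Legendre basis in \cite{BDFU} and for the Chebyshev basis in \cite{PSh}. Chasse, Forg\'acs and Piotrowski \cite{CFP} remarked that no Legendre multiplier sequence of infinite order had been found. These works rest on explicit formulas for one family at a time, and they suggest a general question.

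\begin{prob}\label{prob}
Which systems of orthogonal polynomials have a transcendental multiplier sequence?
\end{prob}

We solve Problem \ref{prob} for all positive measures on the line: only the Hermite polynomials do (Theorem \ref{main}). The proof has three cases, according to the growth of the sequence (Propositions \ref{case1}, \ref{case2} and \ref{case3}).

Our starting points are the theory of Borcea and Br\"and\'en \cite{BB} and a theorem of Forg\'acs, Tipton and Wright \cite{FTW}. The first case borrows the idea behind the Darmois--Skitovich characterization of the normal law (see \cite{KLR}). The second is in the spirit of the analysis of poles in the bispectral problem \cite{DG}. The third uses elementary versions of methods from analytic microlocal analysis \cite{Sj}, which we prove as needed. Section \ref{note} shows that orthogonality is essential, and Section \ref{open} lists open problems.

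\section{Preliminaries}
\subsection{Orthogonal polynomials}
Let $\mu$ be a probability measure on $\R$ with infinite support and finite moments. Its monic orthogonal polynomials $\mathcal P=\{P_n\}$ satisfy
\begin{equation}\label{rec}
xP_n=P_{n+1}+b_nP_n+\beta_nP_{n-1},\qquad \beta_n>0\quad(n\ge1).
\end{equation}
We write $p_n$ for the orthonormal polynomials. Every $\mathcal P$-multiplier sequence is a Hermite multiplier sequence \cite{FTW}, so \cite[Theorem 152]{P} gives the following.

\begin{thm}\label{ftw}
If $\{\gamma_n\}$ is a non-trivial $\mathcal P$-multiplier sequence, then
\[
\sum_{n\ge0}\frac{|\gamma_n|}{n!}u^n=e^{\sigma u}\psi(u),\qquad \psi(u)=cu^m\prod_j\Big(1+\frac u{u_j}\Big),
\]
where $\sigma\ge1$, $c>0$, $u_j>0$ and $\sum1/u_j<\infty$.
\end{thm}

The sequence is transcendental exactly when $\sigma>1$ or the product is infinite, and then $|\gamma_n|$ grows faster than every polynomial. In that case $\{\gamma_n^2\}$ is also a transcendental $\mathcal P$-multiplier sequence. We therefore assume, until the end of Section \ref{results}, that \emph{$\{\gamma_n\}$ is non-negative and transcendental}, with $\gamma_m=1$. Put
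\[
g(u)=\sum_j\log(1+u/u_j),\qquad \varrho_n=\gamma_{n+1}/\gamma_n\quad(n\ge m).
\]
Then $g$ is concave, $g(u)=o(u)$, and $\varrho_n>1$ decreases to $\sigma$.

\subsection{Stable polynomials and Pick functions}
Let $\HH$ and $\HH^-$ be the open upper and lower half-planes, and $\overline\HH$ the closure of $\HH$. A polynomial is \emph{stable} if it does not vanish when all of its variables lie in $\HH$.

\begin{thm}\label{bb}
{\rm (a) \cite{BB}} If $T$ preserves real-rootedness and has rank greater than two, then $T[e^{xy}]$ is entire. Either all $T[(x+w)^n]$, or all $T[(x-w)^n]$, are stable or zero. In the first case $T$ maps complex stable polynomials to stable polynomials or zero.

{\rm (b) \cite{HV,BB2}} A real stable polynomial in $x,w$ of degree $n$ equals $\pm\det(x\mathsf A_0+w\mathsf E+\mathsf B_0)$ for real symmetric $n\times n$ matrices with $\mathsf A_0,\mathsf E\ge0$.
\end{thm}

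By a \emph{Pick function} we mean a holomorphic $\phi$ on $\HH$ or $\HH^-$ whose imaginary part does not change sign. It satisfies the Schwarz--Pick inequality $|\phi'(z)|\le|\Im\phi(z)/\Im z|$. For $|z|\ge1$ in a closed sector avoiding the real axis, it satisfies Harnack's inequalities $|\phi(z)|\le C|z\phi(\pm i)|$ and $|\Im\phi(z)|\ge c|\Im\phi(\pm i)|/|z|$.

We also use the Borel transform. If $\phi$ is entire and $|\phi(x)|\le Ke^{a|x|}$, then
\begin{equation}\label{borel}
\phi(x)=\int_{|\omega|=2a}e^{\omega x}\,d\varpi(\omega),\qquad \|\varpi\|\le2K.
\end{equation}
The positive constants $c,C$ may change from line to line.

\subsection{Auxiliary results}
Write
\[
G(x,y)=T[e^{xy}]=e^{\sigma xy}H(x,y),\qquad H(x,y)=\sum_kQ_k(x)y^k.
\]
Since $\deg Q_k\le k$, we have $H(x,y)=F(xy,y)$ for an entire function $F(u,y)=\sum_j\psi_j(u)y^j$, and $\psi_0=\psi$. Let $z^\pm=\Re z\pm i|\Im z|$.

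\begin{lem}\label{symbol}
{\rm (i)} $F$ is a locally uniform limit of polynomials
\[
F_n=c_n\det(\mathsf E+u\mathsf A+y\mathsf B),\qquad \mathsf A=I-\mathsf E=\operatorname{diag}\big(1/(1+u_{n,j})\big),
\]
where $0\le u_{n,j}\le\infty$, $\mathsf B$ is real symmetric, and $\tr\mathsf B$ and $\tr\mathsf B^2$ are bounded in $n$.

{\rm (ii)} $H$ has no zeros in $\overline\HH\times\HH^-$, and $\Im(H_x/H)\le0\le\Im(H_y/H)$ there. Moreover
\begin{equation}\label{mono}
|H(x,y)|\le|H(x^++ia,\,y^--ia')|\qquad(x,y\in\C;\ a,a'\ge0).
\end{equation}

{\rm (iii)} For $x,x'\in\overline\HH$, $y\in\HH^-$ and $a=|x-x'|\,|y|^2/|\Im y|$,
\begin{equation}\label{comp}
\Big|\frac{H(x,y)}{H(x',y)}\Big|\le\Big(1+\frac{|x-x'|}{\Im x'}\Big)^me^{g(a)},\qquad
\Big|\arg\frac{H(x,y)}{H(x',y)}\Big|\le\pi m+5g(a).
\end{equation}
\end{lem}
\begin{proof}
Let $n^{\underline k}$ be the falling factorial, and put $F_n(xy,y)=\sum_kn^{\underline k}n^{-k}Q_k(x)y^k$. Then $F_n\to F$ and
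\begin{equation}\label{alg}
T[(x+w)^n]=(\sigma x+w)^nF_n(xy,y),\qquad y=n/(\sigma x+w).
\end{equation}
For $n>m$ the top homogeneous part of $T[(x-w)^n]$ has coefficients of both signs, so that polynomial is not stable. Hence \eqref{alg} is stable, and Theorem \ref{bb}(b) gives the determinant, with $\mathsf A=(\mathsf A_0-\sigma\mathsf E)/n$. Diagonalize $\mathsf A_0$ and $\mathsf E$ by a congruence. The Jensen polynomial $F_n(u,0)$ of $\psi$ has no positive zeros, so $\mathsf A\ge0$, and we may arrange $\mathsf E+\mathsf A=I$. The traces converge because $\log F_n(1,y)$ does near $y=0$. This proves (i).

For $x\in\HH$ and $y\in\HH^-$, the matrix $\mathsf Z=\mathsf E/y+x\mathsf A+\mathsf B$ has positive definite imaginary part, so $F_n(xy,y)\ne0$. Factoring in either variable and letting $n\to\infty$ gives (ii). Here Hurwitz's theorem applies also to real $x$, since $H(x,\cdot)\equiv0$ would force $P_m(x)=P_{m+1}(x)=0$.

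For (iii) we may take $x,x'\in\HH$. Change $x'$ to $x$ in one diagonal entry of $\mathsf Z$ at a time. The $j$th step multiplies the determinant by $1+(x-x')\mathsf A_{jj}(\mathsf Z^{-1})_{jj}$, which is a quotient of two Schur complements lying in $\HH$. Since $|(\mathsf Z^{-1})_{jj}|\le1/\Im\mathsf Z_{jj}$, this factor is within $\min(a/u_{n,j},|x-x'|/\Im x')$ of $1$. Its argument is thus at most $\min(\pi,5\log(1+a/u_{n,j}))$ in modulus. Exactly $m$ of the $u_{n,j}$ vanish, and \eqref{comp} follows in the limit.
\end{proof}

By \eqref{mono}, \eqref{comp} and the maximum principle in $y$,
\begin{equation}\label{type}
|F(u,y)|\le C(1+|u|)^me^{g(4|u|)}\qquad(|y|\le1).
\end{equation}
So each $\psi_j$ has exponential type zero, and has order zero if $\psi$ does. For $\phi=\sum\phi_iu^i$ put $\phi^\flat(s)=\sum\phi_is^{\underline i}$. This operation preserves both properties. If $\sigma=1$, then
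\begin{equation}\label{tj}
T[x^n]=\sum_jt_j(n)x^{n-j},\qquad t_j(s)=s^{\underline j}\,\psi_j^\flat(s-j).
\end{equation}

\section{Main results}\label{results}

\begin{thm}\label{main}
If the orthogonal polynomials of $\mu$ have a transcendental multiplier sequence, then $\mu$ is Gaussian. Thus they are the Hermite polynomials, up to an affine change of variable.
\end{thm}

Notation introduced in one of the three cases below is local to that case.

\subsection{Sequences of exponential growth}
Suppose that $\sigma>1$. After a translation, $\mu$ has mean zero. Put
\begin{gather*}
f(t)=\log\max_{|y|=t}|H(0,y)|,\qquad L(y,\eta)=\int G(x,y)e^{\eta x}\,d\mu(x),\\
\alpha=2/(\sigma^2-1),\qquad \mathcal Q(y,\eta)=\tfrac\alpha2(y^2+2\sigma y\eta+\eta^2).
\end{gather*}

\begin{lem}\label{gauss}
$L$ is entire and symmetric. As $t\to\infty$ we have $f(2t)\sim4f(t)$ and, locally uniformly in $p\in\R$ and $y,\eta\in\C$,
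\begin{gather*}
\log\int e^{tpx}d\mu=f(t)\big(\tfrac\alpha2p^2+o(1)\big),\qquad \log|H(0,ty)|\le f(t)\big(-\Re y^2+o(1)\big),\\
\log|L(ty,t\eta)|\le f(t)\big(\Re\mathcal Q(y,\eta)+o(1)\big).
\end{gather*}
\end{lem}
\begin{proof}
{\bf Step 1: bounds for $H$.} The function $H(0,\cdot)$ is not constant, since $P_n(0)\ne0$ for infinitely many $n$. So $f(t)\ge c\log t$. Since $H(0,\cdot)$ has no zeros in $\HH^-$ and $|H(0,-it/2)|\ge c$, we have $|(H_y/H)(0,-it/2)|\le Cf(t)/t$. By Harnack's inequality, $\log|H(0,ty)|=O(f(t))$ locally uniformly for $y\notin\R$.

For $x\in\overline\HH$ we have $|H(x,-i)|\ge|Q_m(x)|=|P_m(x)|/m!$ and $H(x,-i)\ne0$. Hence $c\le|H(x,-i)|\le C_\ve e^{\ve|x|}$. In a closed sector of $\HH^-$, the bound for the argument in \eqref{comp} shows that the $y$-derivative of $\log(H(x,y)/H(0,y))$ is at most $C_\ve/|y|+\ve|x|$ in modulus. Integrating from $-i$, we get, for $|y|\ge1$ in the sector,
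\begin{equation}\label{P4}
\big|\log|H(x,y)/H(0,y)|\big|\le\ve|xy|+C_\ve\log(2|y|)\qquad(x\in\overline\HH).
\end{equation}

{\bf Step 2: $L$ is entire.} Let $x$ be a zero of $P_n$ of largest modulus, with $n$ large. By the Grace--Walsh--Szeg\H o theorem, \eqref{alg} vanishes for some $|w|\le|x|$, and by stability we may take $w$ real. Then $xy\ge1$, so $\mathsf E+xy\mathsf A\ge I$ and $|y|\ge1/\|\mathsf B\|\ge c$. Hence $|x|\le Cn$. By Gauss quadrature, $\int e^{a|x|}d\mu<\infty$ for some $a>0$.

Thus $L$ is holomorphic in the tube $|\Re(\sigma y+\eta)|<a$. It is symmetric near the origin, because $T$ is symmetric in $L^2(\mu)$. So it extends to the union of this tube and its mirror image, and to $\C^2$ by Bochner's tube theorem. Applying \eqref{borel} to $H(\cdot,i)$, we see that the Laplace transform of the positive measure $|H(x,-i)|^2d\mu$ extends to an entire function. It therefore converges everywhere, and so does that of $\mu$.

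{\bf Step 3: a functional equation.} Fix $y\notin\R$ and $\eta$ with $p=\sigma y+\eta$ real. Represent $H(x,t\bar y)/H(0,t\bar y)$ by \eqref{borel}, with $a$ a small multiple of $t$, and integrate the identity $L(ty,t\eta+\omega)=L(t\eta+\omega,ty)$ against $\varpi$. By \eqref{P4}, for small $\ve$ and large $t$,
\begin{equation}\label{SD}
|H(0,ty)|\int e^{tpx-\ve t|x|}d\mu\le t^{C_\ve}\max_{|\omega|\le\ve}|H(0,t(\eta+\omega))|\int e^{tx\Re(y+\sigma\eta)+\ve t|x|}d\mu.
\end{equation}
Let $M(t)=\log\int e^{t|x|}d\mu$. The choices $y=\pm1-i$, $\eta=i\sigma$ give $M((\sigma-\ve)t)\le M((1+\ve)t)+Cf(t)$. As $M$ is convex and $M(0)=0$, it follows that $ct\le M(t)\le Cf(t)$.

Any sequence $t\to\infty$ therefore has a subsequence along which
\[
f(t)^{-1}\log\int e^{tpx}d\mu\to\Lambda(p)\ge0,\qquad f(t)^{-1}\log|H(0,ty)|\to\phi(y)\quad(y\notin\R).
\]
The harmonic function $\phi$ increases with $|\Im y|$, and we extend it to $\R$ as a monotone limit. By \eqref{mono}, $\max_{|y|=1}\phi=1$. Pass to the limit in \eqref{SD}, and then let $\Im y\to0$. By symmetry,
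\[
\phi(y)+\Lambda(\sigma y+\eta)=\phi(\eta)+\Lambda(y+\sigma\eta)\qquad(y,\eta\in\R).
\]
Applying $\partial_y\partial_\eta$ shows that the distribution $\Lambda''$ is a constant $\alpha'$. So $\Lambda(p)=\alpha'p^2/2$, and $\phi(y)=\phi(0)-(\alpha'/\alpha)y^2$ on $\R$, where $\phi(0)\ge0$.

The function $\int e^{xy}p_nd\mu$ vanishes to order $n$ at $y=0$, so it is at most $(2\sigma)^{-n}e^{M(4\sigma|y|)/2}$ in modulus. Hence $\|G(\cdot,y)\|_{L^2(\mu)}\le Ce^{M(4\sigma|y|)/2}$, and \eqref{P4} gives $\phi(y)\le C\alpha'|y|^2$. In particular $\phi(0)=0$. By reflection and Liouville's theorem,
\[
\phi(y)+(\alpha'/\alpha)\Re y^2=a_1\Im y+a_2\Im y^2\qquad(y\in\HH).
\]
Monotonicity forces $a_2=0\le a_1$, and the bound near $0$ forces $a_1=0$. The normalization of $\phi$ gives $\alpha'=\alpha$. This proves all but the last estimate.

Finally, let $\ell$ be a plurisubharmonic limit of $f(t)^{-1}\log|L(ty,t\eta)|-\Re\mathcal Q$. By \eqref{mono}, \eqref{P4} and symmetry,
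\[
\ell\le\tfrac\alpha2\min\big\{(\Im(\sigma y+\eta))^2,\ (\Im(y+\sigma\eta))^2\big\}.
\]
So $\ell$ is bounded above, and hence constant, on each complex line $\sigma y+\eta=\text{const}$. Each such line contains a point where $y+\sigma\eta$ is real. Thus $\ell\le0$, and Hartogs' lemma completes the proof.
\end{proof}

\begin{prop}\label{case1}
If $\sigma>1$, then $\mu$ is Gaussian.
\end{prop}
\begin{proof}
By Lemma \ref{gauss}, $f(t)=t^{2+o(1)}$, and for $n\ge m$ the Fourier transform of $P_n\,d\mu$ is $O(e^{-|t|^{2-\ve}})$. Since $P_m$ and $P_{m+1}$ are coprime, $d\mu=w(x)dx$ with $w$ entire of order at most two. It suffices to show that $w$ has no zeros.

By \eqref{mono}, \eqref{type}, \eqref{P4} and the lemma,
\begin{equation}\label{decay}
|G(x,y)|\le C_\ve\exp\big(\sigma y\Re x+\ve|xy|-|y|^{3/2}\big)\qquad(x\in\C,\ y\in\R).
\end{equation}
So $K(x,z)=\int_\R G(x,y)e^{-zy}dy$ is entire. By Fourier inversion, $2\pi w(x)K(x,z)$ is the integral of $L(y,\eta)e^{-zy-x\eta}\,dy\,ds$ over $\eta=-y+is$, $(y,s)\in\R^2$. For each $s$, move the contour to $y=q+is/2$, $\eta=-q+is/2$, $q\in\R$. The form $\Re\mathcal Q$ is negative definite throughout, and the new surface is symmetric in $y$ and $\eta$. Hence
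\[
w(x)K(x,z)=w(z)K(z,x).
\]

Suppose that $w(x_0)=0$. Then $K(\cdot,x_0)\equiv0$, that is,
\begin{equation}\label{half}
\int_{-\infty}^0G(x,\eta)e^{-x_0\eta}d\eta=-\int_0^\infty G(x,\eta)e^{-x_0\eta}d\eta.
\end{equation}
By \eqref{decay}, this entire function of $x$ has finite order and tends to zero on every non-vertical ray. By the Phragm\'en--Lindel\"of principle it vanishes identically.

Consider
\[
E(y)=\int_\R G(x,y)\frac{w(x)}{x-x_0}dx=-\int_0^{a\pm i\infty}L(y,\eta)e^{-x_0\eta}d\eta\qquad(a\in\R).
\]
The second equality holds for one sign by the Riemann--Lebesgue lemma, and then for the other because $w(x_0)=0$. Taking $a=0$ and the sign for which $\Re(y\eta)\le0$, we find
\[
\log|E(ty)|\le f(t)\big(\tfrac\alpha2\Re y^2+o(1)\big)\qquad(y\in\C).
\]
For $1\le y\le2$, integrate instead from $0$ to $a=-t/(4\sigma)$, and then vertically. By the vanishing of \eqref{half} and by \eqref{decay}, $\int_a^0G(x,\eta)e^{-x_0\eta}d\eta$ is $O(e^{ax})$ for $x\ge0$ and $O(e^{t|x|/2})$ for $x\le0$. So the horizontal part of $E(ty)$ is $O(1+\int e^{(ty+a)x}d\mu)$. By Lemma \ref{gauss}, both parts are at most $\exp\big(f(t)(\frac\alpha2y^2-c)\big)$.

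The two-constants theorem now gives $|E(ty)|\le e^{-cf(t)}$ near $y=0$, so $E\equiv0$. Thus the numbers $C_n=\int P_nw\,dx/(x-x_0)$ vanish for $n\ge m$. They satisfy $\delta_{n0}+x_0C_n=C_{n+1}+b_nC_n+\beta_nC_{n-1}$. Descending in $n$ we obtain $1=0$, a contradiction.
\end{proof}

\subsection{Sequences of order zero}
Suppose that $\sigma=1$ and that $\psi$ has order zero. We continue the polynomials analytically in their degree. By \eqref{tj}, $T$ acts on formal series in $x^s,x^{s-1},\dots$. Put $\gamma(s)=t_0(s)$. The eigenvector $P(s)=\sum_kc_k(s)x^{s-k}$ with $c_0=1$ is given by
\begin{equation}\label{eig}
\big(\gamma(s)-\gamma(s-k)\big)c_k(s)=\sum_{j<k}t_{k-j}(s-j)c_j(s).
\end{equation}
The $c_k$ are meromorphic of order zero, and at large integers they are the coefficients of $P_n$. With $\Delta$ the forward difference, put $b=-\Delta c_1$ and $\beta=-\Delta c_2-bc_1$. Then
\begin{equation}\label{srec}
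xP(s)=P(s+1)+b(s)P(s)+\beta(s)P(s-1),\qquad \Delta(c_1^2-2c_2)=b^2+2\beta,
\end{equation}
because a meromorphic function of order zero which vanishes at all large integers is zero.

Define $d_k$ by $x^s=\sum_kd_k(s-k)P(s-k)$, and let $P^*(s)=\sum_kd_k(s)x^{-s-k-1}$. Transposition gives
\begin{gather*}
\big(\gamma(s)-\gamma(s+k)\big)d_k(s)=\sum_{j<k}t_{k-j}(s+k)d_j(s),\\
xP^*(s)=P^*(s-1)+b(s)P^*(s)+\beta(s+1)P^*(s+1).
\end{gather*}
Let $\ZZ$ consist of the zeros and poles of those of $\psi,\psi',\psi_1,\psi_2,c_1,c_2,b,\beta$ which are not identically zero. It has $r^{o(1)}$ points in $|s|\le r$, counting multiplicity. Fix $\ve=1/100$.

\begin{lem}\label{gaps}
Let $r$ be large and $N$ an odd integer nearest $r^\ve$. Suppose that $|s|\le r$ and that $s+j\notin\ZZ$ for all integers $|j|\le N+1$. Then $c_k$ and $d_k$ are holomorphic at $s$ for $k\le r$. If also $s=n\ge r/10$ is an integer, then $c_k(n)$ is the coefficient of $x^{n-k}$ in $P_n$ for $k\le r$.
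\end{lem}
\begin{proof}
Write $\psi=\sum a_ku^k/k!$. The ratios $a_{k+1}/a_k$ decrease, and as $\psi$ has order zero they decay faster than every power of $k$. Hence
\begin{equation}\label{DN}
\Delta^N\gamma(z)=\sum_ja_{N+j}\binom zj=a_N(1+o(1))\qquad(|z|\le3r).
\end{equation}
Let $s+e(j)$ be the highest exponent in $P(s+j)$ whose coefficient is singular, and suppose that $e(0)\ge-r$. By \eqref{eig}, $\gamma(s+j)=\gamma(s+e(j))$ whenever $e(j)>-\infty$. By \eqref{srec}, the maximum of $e(j)+1$, $e(j+1)$, $e(j-1)$ is attained at least twice.

If $e(0)\ge e(-1)$, then $e(j)=e(0)+j$ for $0\le j\le N$. So $\Delta^{N-1}\gamma(s)-\Delta^{N-1}\gamma(s+e(0))$, which is a sum of values of $\Delta^N\gamma$, vanishes. Otherwise $e(-1-j)=e(-1)+j$ for $0\le j\le N$, and $\Delta^N\gamma(s+e(-1))=-\Delta^N\gamma(s-1-N)$. Both contradict \eqref{DN}.

The proof for $P^*$ is the same. For the last claim, let $n+e(j)$ be the highest exponent occurring in $P(n+j)-P_{n+j}$ with a singular or non-zero coefficient, and repeat the argument.
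\end{proof}

Call $s$ \emph{fair} if its distance from $\ZZ$ is at least $|s|^{7\ve}$, and \emph{good} if this distance is at least $|s|^{1-\ve}$. The radii of the circles about $0$ which consist of good points have density one.

\begin{lem}\label{theta}
There is a non-constant entire function $E$ of order zero such that $\beta\sim E$ as $s\to\infty$ through fair points. If $E$ is linear, then
\begin{equation}\label{prod}
\beta(s)=c(s-s_0)\prod_z\big(1-(s-z)^{-2}\big)^{\vartheta(z)},
\end{equation}
with integers $\vartheta(z)\ge0$ such that $\sum_{|z|\le r}\vartheta(z)=O(r^{5\ve})$.
\end{lem}
\begin{proof}
Link $z,z'\in\ZZ$ if $z-z'$ is an integer of modulus at most $K(1+|z|)^\ve$. The resulting \emph{clusters} have diameter $O(1+|z|^{2\ve})$. If $K$ is large, Lemma \ref{gaps} applies at consecutive points of the gaps on both sides of each cluster, with $r$ much larger than its diameter.

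By \eqref{srec}, $P(s-1)/P(s)$ is a Jacobi continued fraction. The Hankel determinant of size $j+1$ formed from its coefficients is therefore
\begin{equation}\label{hankel}
\beta(s-1)^j\beta(s-2)^{j-1}\cdots\beta(s-j).
\end{equation}
For $P^*(s+1)/P^*(s)$ it is $\beta(s+2)^j\cdots\beta(s+j+1)$. These determinants are holomorphic at the points just mentioned. Let $v(z)$ be the order of $\beta$ at $z$. For a cluster $\mathcal C$, and $z$ congruent to it modulo $\mathbb Z$ and within distance one of its convex hull, we conclude that
\[
\theta_+(z)=\sum_{z'\in\mathcal C,\ z'-z>0}(z'-z)v(z')\ge0,\qquad
\theta_-(z)=\sum_{z'\in\mathcal C,\ z-z'>0}(z-z')v(z')\ge0.
\]
Now $\theta_+-\theta_-$ is affine, with slope $-v(\mathcal C)=-\sum_{\mathcal C}v$. It is non-negative at the left end and non-positive at the right end, so $v(\mathcal C)\ge0$. Let $E$ have a zero of order $v(\mathcal C)$ at one point of each cluster. Comparing Hadamard products gives $\beta\sim E$ at fair points, for a suitable normalization of $E$.

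Choose $n\in[r/9,r/8]$ such that Lemma \ref{gaps} applies at $n-1$ and $n$, and such that $\pm n$ lie in the convex hull of no cluster. The Hankel matrices of $P_{n-1}/P_n$ have rank at most $n$, so \eqref{hankel} with $j=2n-1$ vanishes at $s=n$. If all $v(\mathcal C)$ were zero, then $\theta_+=\theta_-$ for each cluster, and this order of vanishing would be zero. So $E$ is not constant.

If $E$ is linear, put $\vartheta=\min(\theta_+,\theta_-)$ on each cluster. Then $\theta_+-\theta_-$ equals $s_0-z$ on one cluster and vanishes on the others. The central second difference of $\vartheta$ is $v-\delta_{s_0}$, which is \eqref{prod}.
\end{proof}

\begin{prop}\label{case2}
If $\sigma=1$ and $\psi$ has order zero, then $\mu$ is Gaussian.
\end{prop}
\begin{proof}
{\bf Step 1: first estimates.} If $(1+z)^se^{-sz}=\sum q_j(s)z^j$, then $|q_j|\le C|s|^{j/2}$ for large $|s|$, and $\phi^\flat=\sum q_j\phi^{(j)}$. For $\phi=\psi,\psi',\psi_1,\psi_2$ we have $|\phi^{(j)}|\le|s|^{(2\ve-1)j}|\phi|$ near large good points, so $\phi^\flat=(1+o(1))\phi$ there. Since $\Delta\gamma=(\psi')^\flat$, equation \eqref{eig} gives, at good points,
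\[
c_1=(1+o(1))\,s\psi_1/\psi',\qquad |c_2|\le C\big(|s^2\psi_2/\psi'|+|c_1|^2\big).
\]
Put $\mathsf R=(\mathsf E+s\mathsf A)^{-1}=I-(s-1)\operatorname{diag}(1/(s+u_{n,j}))$. By Lemma \ref{symbol}(i),
\[
\psi_1/\psi=\lim\tr\mathsf{RB},\qquad(\psi_1/\psi)^2-2\psi_2/\psi=\lim\tr(\mathsf{RB})^2.
\]
These functions, and the Pick function $\psi/\psi'$, are polynomially bounded near good points. Hence so are $c_1,c_2,b,\beta$.

For real $s\to+\infty$ we have $J(s):=s\psi'/\psi\to\infty$, as $\psi$ has infinitely many zeros. Since $\|\mathsf R\|\le1$ and $\limsup\tr(I-\mathsf R)^2\le J$, the two limits are $O(\sqrt J)$ and $O(1)$. So at good positive points
\begin{equation}\label{first}
c_1=o(s^2),\qquad|c_2|\le o(s^3)+Cc_1^2.
\end{equation}
Also $2\sum_{j<n}\beta_j\le c_1(n)^2-2c_2(n)$. It follows that $E$ is a polynomial of degree one or two.

{\bf Step 2: the size of $b$.} Let $\alpha\ge1/2$ be the infimum of the $a$ for which $|b|+|\beta|^{1/2}=O(|s|^a)$ at good points. Let $s$ be large and fair, let $k=\lceil|s|^{3\ve}\rceil$, and take a good circle of radius $r\in[2|s|,3|s|]$.

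The coefficient of $P(s)$ in $x^kP(s)$ is $m_k=\sum_{j\le k}c_jd_{k-j}$. By Lemma \ref{gaps}, its poles inside the circle are within $O(r^\ve)$ of $\ZZ$. By the two recurrences they have order $r^{o(1)}$, so there are at most $r^{2\ve}$ of them, counting multiplicity. Iterating \eqref{srec} expresses $m_k$ as a sum over closed lattice paths of length $k$, so $|m_k|\le(Cr^{\alpha+\ve})^k$ on the circle. Clearing the poles and applying the maximum principle costs a factor $(2r)^{r^{2\ve}}=e^{o(k)}$. Thus the same bound holds at $s$.

Within distance $k$ of $s$, the functions $b$ and $\beta$ change by factors $1+o(1/k)$. At most $k^{2j}$ paths have $j$ down steps. So $|m_k(s)|\ge|b(s)|^k/2$ if $|b(s)|\ge3k|\beta(s)|^{1/2}$. In either case $b(s)=O(|s|^{\alpha+4\ve})$.

Cover $\ZZ$ by disjoint discs with fair boundaries, the disc with center $z$ having radius $O(1+|z|^{8\ve})$. The sum of the principal parts of $b=-\Delta c_1$ in such a disc has no term in $1/s$ at infinity. Outside the doubled disc it is therefore $O(|z|^{\alpha+20\ve}|s-z|^{-2})$, for large $|z|$. By summation, the corresponding sum for $c_1$ is $O(|z|^{\alpha+20\ve}|s-z|^{-1})$. Subtract from the latter sums their Taylor polynomials of degree less than $\lfloor\alpha+21\ve\rfloor$, add them up, and apply Liouville's theorem. We obtain a polynomial $p$ such that, at good points,
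\[
c_1=p+O(|s|^{\alpha-1+23\ve}),\qquad b=-\Delta p+O(|s|^{\alpha-2+24\ve}).
\]
Hence $\alpha=\max(\deg p-1,\frac12\deg E)$, and \eqref{first} forces $\deg p\le1$. Then \eqref{first} gives $\sum_{j<n}\beta_j=o(n^3)$. So $E$ is linear, $\alpha=1/2$, and $b=b_\infty+O(|s|^{-5/4})$ at good points.

{\bf Step 3: a residue computation.} A forward difference has integral zero over a circle which is far from all poles. By \eqref{srec}, on large good circles,
\[
\oint\beta\,ds=-\frac12\oint(b-b_\infty)^2ds=o(1).
\]
By \eqref{prod}, the same integral is $-2\pi ic\sum_{|z|<r}\vartheta(z)+o(1)$. So $\vartheta=0$ and $\beta=c(s-s_0)$.

The values of $b$ are polynomials in the coefficients of either continued fraction, divided by Hankel determinants. Approaching each point from the side away from $s_0$, we see that $b$ has no poles. So $b$ is constant. For suitable arbitrarily large $n$, the continued fraction with these coefficients is that of $P_{n-1}/P_n$, which stops after exactly $n$ steps. Hence $s_0=0$, $b_n=b_\infty$ and $\beta_n=cn$ for all $n$. This is the Hermite recurrence.
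\end{proof}

\subsection{Sequences of positive order: a scaling limit}
In the remaining case $\sigma=1$, and the order of $\psi$ exceeds some $\rho\in(0,1/2)$. We first pass to a scaling limit. We then construct a polynomial which plays the role of a Gaussian divided by the weight, and show that it has no zeros near the origin.

Call an integer $r$ \emph{regular} if $g(sr)\le2s^\rho g(r)$ for $0<s\le1$. There are infinitely many, because $g(u)/u^\rho$ is unbounded. For regular $r$ put $\nu=g(r)$. Then
\[
cr^\rho\le\nu=o(r),\qquad g(sr)\le2\nu(s^\rho+s)\quad(s>0).
\]
From $\gamma_nn^n/n!\le e^n\psi(n)$ we also have
\begin{equation}\label{gam}
\log\gamma_n\le g(n)+C\log(n+2).
\end{equation}

\begin{defn}
A \emph{frame} is a sequence of regular integers $r\to\infty$, together with real substitutions $x\mapsto x_r+\lambda_rx$, $\lambda_r>0$, after which $P_r'/(rP_r)$ has a non-zero limit on $\HH$.
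\end{defn}

In a frame, $P_n$ (made monic), $b_n$, $\beta_n$ and $T$ refer to the new variable, and we pass to subsequences freely. Put $T_r=T/\gamma_r$ and $T_r[e^{rxy}]=e^{rxy}H_r(x,y)$. Let $\nu'=\nu+|\partial_y\log H_r(i,-i)|$. By Lemma \ref{symbol} and Harnack's inequality,
\begin{equation}\label{global}
|H_r(x,y)|\le|H_r(i,-i)|\,e^{C\nu'(1+|x|^2+|y|^2)}.
\end{equation}
When $\nu'=o(r)$, the operator $T_r$ and its transpose act on entire functions of growth $e^{O(r|x|^2)}$ by
\begin{align}
T_rf(x)&=\frac{ar}\pi\int_\C H_r(x,\,y+a\bar z)f(x+z)e^{-ryz-ar|z|^2}dA(z),\label{T}\\
T_r^tf(x)&=\frac{ar}\pi\int_\C H_r(x+z,\,-y-a\bar z)f(x+z)e^{-ryz-ar|z|^2}dA(z).\label{Tt}
\end{align}
Here $y$ is arbitrary and $a$ is any large constant. Both formulas follow by expanding in powers of $\bar z$, since the factor $(a\bar z)^k$ acts as $(D/r)^k$.

For a polynomial $p$, the substitution $x\to x-z$ turns $\int_{-d}^dp\,T_r^tf\,dx$ into $\int_{-d}^df\,T_rp\,dx$, plus end terms in which $x$ runs from $\pm d$ to $\pm d+z$. The end terms disappear for $d=\infty$ if $f$ has Gaussian decay in the real direction.

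\begin{lem}\label{saddle}
Assume $\nu'=o(r)$. Let $x$ and $\eta$ stay in compact subsets of $\HH$ and $\HH^-$. Let $f$ be entire, without zeros in a disc of fixed radius about $x$, and suppose that
\begin{equation}\label{quad}
|f(x+z)|\le|f(x)|e^{r(\Re\eta z+C|z|^2)}\qquad(z\in\C).
\end{equation}
Then $\log|T_rf(x)/f(x)|=\log|H_r(x,\eta)|+o(\nu')$. If $f_1=\Phi f$ is entire and satisfies \eqref{quad} with $\eta+O(1/r)$ in place of $\eta$, and $\Phi=O(|\Phi(x)|)$ on the disc, then
\[
\frac{T_rf_1(x)}{T_rf(x)}=\Phi(x)+\frac1r\,\partial_y\log H_r(x,\eta)\,\Phi'(x)+o\Big(\frac{\nu'}r|\Phi(x)|\Big).
\]
\end{lem}
\begin{proof}
By the Borel--Carath\'eodory inequality, the derivatives of $\log f$ near $x$ are $O(r)$, and those of $\log H_r(x,\cdot)$ near $\eta$ are $O(\nu')$. By contraction there are $z_0=O(\nu'/r)$ and $y_0$ with $ry_0=(f'/f)(x+z_0)$ and $rz_0=\partial_y\log H_r(x,y_0)$. Put
\[
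\tilde H(y)=\frac{H_r(x,y_0+y)}{H_r(x,y_0)}e^{-rz_0y},\qquad \tilde f(z)=\frac{f(x+z_0+z)}{f(x+z_0)}e^{-ry_0z}.
\]
Then $|\tilde f(z)|\le e^{Cr|z|^2}$ and $|\tilde H(y)-1|\le C\nu'|y|^2e^{C\nu'|y|^2}$. Since $e^{z_0D}$ is a translation, $T_rf_1(x)$ is $H_r(x,y_0)f(x+z_0)e^{-ry_0z_0}$ times
\[
\frac{ar}\pi\int\tilde H(a\bar z)\tilde f(z)\Phi(x+z_0+z)e^{-ar|z|^2}dA(z).
\]
With $1$ in place of $\tilde H$, this integral is $\Phi(x+z_0)$. So for $\Phi=1$ it is $I=1+O(\nu'/r)$, and in general it is $I\,\Phi(x+z_0)+O(\nu'r^{-3/2}|\Phi(x)|)$. Both claims follow.
\end{proof}

If $f$ is a limit of stable polynomials, then \eqref{quad} holds with $\eta=f'(x)/(rf(x))$ and $C=|\Im\eta|/(2\Im x)$, because $\log|1+w|\le\Re w+|w|^2/2$.

\begin{lem}\label{limit}
In every frame $\nu'=O(\nu)$, and $\nu^{-1}\log H_r$ converges on $\HH\times\HH^-$, up to imaginary constants, to a function $h$. It extends to $\overline\HH\times\HH^-$, with
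\begin{equation}\label{hold}
|h(x,y)-h(x',y)|\le C(a^\rho+a),\qquad a=|x-x'|\,|y|^2/|\Im y|.
\end{equation}
There are $s_0\in[0,1)$ and real-analytic functions $\kappa>0$, $b$, $\beta\ge0$ with the following properties. Put $S(x,s)=\sqrt{(x-b(s))^2-4\beta(s)}\in\HH$ for $x\in\HH$, $v=\kappa S$, and $E(s)=\int_1^s\kappa$. If $n/r\to s>s_0$, then
\begin{gather*}
\frac r\nu(\varrho_n-1)\to\kappa(s),\qquad b_n\to b(s),\qquad\beta_n\to\beta(s),\qquad \frac{P_{n+1}}{P_n}\to\frac{x-b+S}2,\\
\frac{P_n'}{rP_n}\to\eta_s(x)=\int_{s_0}^s\frac{dt}{S(x,t)},\qquad h(x,\eta_s(x))=E(s),\qquad h_y(x,\eta_s(x))=v(x,s).
\end{gather*}
\end{lem}
The formula for $\eta_s$ is familiar for slowly varying recurrences \cite{KVA}. Here the slow variation is a conclusion.
\begin{proof}
Darroch's theorem \cite{Da} states that the mode of the coefficients of a real-rooted polynomial with non-negative coefficients is within one of their mean. In the limit it applies to $\{\gamma_nu^n/n!\}$, whose mean is $u+m+ug'(u)$. Choosing $u$ to make the mean $n\pm2$, we trap $\varrho_n-1$ between two numbers $g'(u)+O(1/n)$ with $u\sim n$. The functions $rg'(sr)/\nu$ are locally bounded with positive real part on $\Re s>0$, and by regularity they do not tend to zero. Let $\kappa$ be their limit.

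The quotient $A_n=P_{n+1}/P_n$ is a Pick function, so $|A_n'/A_n|\le1/\Im x$. We may therefore assume that $P_n'/(rP_n)\to\eta_s$ whenever $n/r\to s$. Each $\eta_s$ is the Cauchy transform of a finite positive measure.

Suppose that $\nu'/\nu\to\infty$. For fixed $r$, as $\lambda_r\to\infty$, we have $H_r\to\psi(rxy)/\gamma_r$ and so $\lim\nu'\le2\nu+m$. By enlarging $\lambda_r$ we can thus arrange $\nu'=o(r)$, while still $\nu'/\nu\to\infty$. By \eqref{comp}, a limit of $\log(H_r/H_r(i,-i))/\nu'$ is a non-constant function of $y$ alone. By Lemma \ref{saddle} with $f=P_r$, its real part is constant on the range of $\eta_1$. So $\eta_1$ is a non-zero constant, which is impossible.

Hence $\nu'=O(\nu)$, and the same application of Lemma \ref{saddle} bounds $\nu^{-1}\log|H_r(i,-i)|$. This gives $h$, and \eqref{comp} gives \eqref{hold}.

Work on the maximal interval about $s=1$ on which $\eta_s\not\equiv0$, and let $s_0$ be its left end. Define $v=h_y(x,\eta_s)$ and $S=v/\kappa$. Lemma \ref{saddle} with $f=P_n$ and $f_1=P_{n+1}$ gives $\Re h(x,\eta_s)=E(s)$ and $SA_n'/A_n\to1$. Therefore $\partial_s\eta_s=\kappa/h_y(x,\eta_s)=1/S$. So $\eta_s$ is analytic in $s$, the interval is $(s_0,\infty)$ because $\Im S\ge0$, and we may normalize $h(x,\eta_s)=E(s)$.

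Finally, write \eqref{rec} as $x-b_n=A_n+B_n$ with $B_n=\beta_n/A_{n-1}$. Applying $S\partial_x$ once and twice gives $S=A_n-B_n$ and $SS_x=A_n+B_n$, up to errors $o(|A_n|+|B_n|)$. Thus $A_n$ and $B_n$ have limits which depend only on $s$. So do $b_n$ and $\beta_n=A_{n-1}B_n$, and $S^2=(x-b)^2-4\beta$.
\end{proof}

Call a frame \emph{degenerate} if $\beta\equiv0$ and $b$ is constant.

\begin{lem}\label{nondeg}
There is a non-degenerate frame.
\end{lem}
\begin{proof}
Let $\xi$ be the mean of the zeros $\xi_i$ of $P_n$, and let $\Sigma_n=\sum(\xi_i-\xi)^2$, which increases with $n$. For $f=(x-\xi)^n$, Theorem \ref{bb}(a) applied to $(x+w)f$, $w\in\HH$, shows that $T[xf]/T[f]$ maps $\HH$ to $\overline\HH$. Its coefficient of $1/x$ at infinity is therefore non-positive. For $P_n=f-\frac12\Sigma_nx^{n-2}+\cdots$, the corresponding coefficient is $-\beta_n(\gamma_{n+1}-\gamma_{n-1})/\gamma_n$, by \eqref{rec}. Comparing the two gives
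\begin{equation}\label{var}
2\beta_n(\gamma_{n+1}-\gamma_{n-1})\ge\Sigma_n\,\gamma_{n-2}(\varrho_{n-2}-\varrho_n).
\end{equation}

Suppose that all frames are degenerate. Along any sequence of regular integers, use the frame in which the zeros of $P_r$ have mean zero and $\Sigma_r=r$. Then \eqref{var} gives $\varrho_{n-2}-\varrho_n=o(\nu/r^2)$ for $r\le n\le2r$. So $\kappa$ is constant and $g(sr)/g(r)\to s$. It follows that for large regular $r$ all integers in $[2r,4r]$ are regular. Hence all large integers are regular.

Let $w(r)$ be the length, in the original variable, of a shortest interval containing at least half of the zeros of $P_r$. Use the frame in which this interval is $[0,1]$. There $\eta_s=(s-s_0)/(x-b)$ with $s_0\le1/2$. So in the original variable $w(2r)=o(w(r))$, and $\beta_n=o(w(r)^2)$ for $r\le n\le2r$. Thus $\beta_n$ decays faster than every power of $n$. By \eqref{var} so does $\varrho_n-1$, and $\{\gamma_n\}$ is bounded, a contradiction.
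\end{proof}

Fix a non-degenerate frame. By \eqref{tj} and \eqref{eig}, the two coefficients of $P_r$ after the leading one are $e^{o(r)}$ in the original variable, and hence so are its zeros. Thus $|x_r|+\lambda_r\le e^{o(r)}$. \emph{A fixed polynomial in the original variable therefore has coefficients at most $e^{o(r)}$ in the frame.}

\begin{lem}\label{center}
We have $\partial_sv\not\equiv0$. After a real translation of the frame, $b(s)^2<4\beta(s)$ for $s>s_0$, and $\eta_s(0)=-it_s$, where $t_s=\int_{s_0}^s(4\beta-b^2)^{-1/2}<\infty$.
\end{lem}
\begin{proof}
Differentiating $h_y(x,\eta_s)=v$ gives $h_{yy}(x,\eta_s)=\partial_s(v^2)/(2\kappa)$. If this vanished identically, then $h=v(x)y+h_0(x)$. Since $\Im h_x\le0$ for all $y\in\HH^-$, the function $v'$ would be real, hence constant, and the frame would be degenerate.

So for all $s$ outside a discrete set, $\partial_s(v^2)$ is a non-zero polynomial in $x$. The Schwarz--Pick inequality for $h_y(x,\cdot)$ gives $|\Im\eta_s|\,|\partial_s(v^2)|\le2\kappa\Im v$. Hence the measure of $\eta_s$ is carried by $I_s=[b-2\sqrt\beta,b+2\sqrt\beta]$ and at most two more points. This measure is the integral over $t\in(s_0,s)$ of the arcsine measures of the $I_t$. By non-degeneracy $\beta\not\equiv0$. So the measure has no atoms, and $I_t\subset I_s$ for $t<s$. Translate so that $0$ lies in every $I_s$.

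For $Y>0$, the numbers $1/S(iY,t)$ lie in the sector $|\Re y|\le-\Im y$, and so does $\eta_s(iY)$. As $Y\to0$ we have $Y\eta_s(iY)\to0$, and \eqref{hold} gives $h(0,\eta_s(iY))\to E(s)$. So $h(0,\cdot)$ is not constant. The Pick function $h_y(0,\cdot)$ then has no zeros, and by Harnack's inequality $h(0,y)\to\infty$ as $y\to\infty$ in the sector. Thus $\eta_s(iY)$ is bounded. Fatou's lemma gives $t_s<\infty$, and dominated convergence gives $\eta_s(iY)\to-it_s$. Finally, $v(0,s)=h_y(0,-it_s)\ne0$.
\end{proof}

Let $u_s$ be the integral over $t\in(s_0,s)$ of the Green functions of $\C\setminus I_t$ with pole at infinity. Since $u_s(iY)\le t_sY$, Harnack's inequality and dominated convergence give
\begin{equation}\label{us}
0\le u_s(x)\le C_0t_s|x|\quad(x\in\C),\qquad u_s(x)=o(|x|)\quad(x\to0,\ x\in\R).
\end{equation}
Multiply all the $p_j$ by one positive constant, depending on $r$, so that $r^{-1}\log|p_r(i)|=u_1(i)$. By Lemma \ref{limit}, $r^{-1}\log|p_n|\to u_s$ on $\HH$ when $n/r\to s>s_0$. By the Christoffel--Darboux formula, $\sum_{j\le n}|p_j|^2\le C|p_n|^2$ locally in $\HH$. Since $|p_j|$ increases with $|\Im x|$ and $\deg p_j=j$,
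\begin{equation}\label{pj}
\max_{j\le sr}|p_j(x)|\le\exp\big(ru_s(x)+o(r)(1+|x|)\big)\qquad(x\in\C).
\end{equation}

\subsection{Sequences of positive order: the powers of $T$}
For $0<\zeta\le1$ put
\[
\chi(x)=e^{-rx^2/\zeta},\qquad T_r^*=\chi^{-1}T_r^t\chi,\qquad\|f\|_a=\sup_\C|f(x)|e^{-ar|x|^2/\zeta}.
\]

\begin{lem}\label{norms}
Given $s\in(s_0,1]$ and $A\ge1$, there is $C_1$, independent of $\zeta$, such that for large $r$
\[
\|T_r^kf\|_{a'},\ \|T_r^{*k}f\|_{a'}\le e^{k\nu E(s)}\|f\|_a\qquad\text{if }a\ge0,\ a'=a+\frac{C_1k\nu}{r\zeta}\le A.
\]
\end{lem}
\begin{proof}
Let $s_0<s''<s'<s$. Since $h(0,-it_{s''})=E(s'')$, inequalities \eqref{mono} and \eqref{global} give $\log|H_r(x,y)|\le\nu\big(E(s')+C(|x|^2+|y|^2)\big)$ on $\C^2$. Use \eqref{T} with $y=2a\bar x/\zeta$, and \eqref{Tt} with $y=2(a\bar x-x)/\zeta$, taking $(A+2)/\zeta$ as the constant in the Gaussian. These choices cancel the terms linear in $z$ in the exponent, and the case $k=1$ follows. Now iterate.
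\end{proof}

The function $v$ is holomorphic and non-zero near each point $(0,s)$. Write $\partial_s(1/v)=x^j(\phi(s)+O(x))$ with $\phi\not\equiv0$. Fix $s_1$ with $\phi(s_1)\ne0$, and put $y_1=-it_{s_1}$. For complex $s$ near $s_1$ and $x\in\overline\HH$ near $0$, let $\eta_s(x)$ be the solution $y$ near $y_1$ of $h(x,y)=E(s)$. The identity $h_y(x,\eta_s)=v$ persists. Define the flow $Z=Z(\tau,x,s)$ by $\tau=\int_x^Zd\xi/v(\xi,s)$.

\begin{lem}\label{flow}
There are $\delta,C>0$ such that the following holds for all small $\tau>0$. Let $k\nu/r\to\tau$, and let $\xi_r\in\overline\HH$ tend to $\xi$, where $|\xi|\le\delta\tau$. Put $G_k(x,y)=T_r^k[e^{rxy}]$. On $|y-y_1|\le3\delta$ we then have $|G_k(\xi_r,y)|\ge e^{-C\tau r}$, and $r^{-1}\partial_y\log G_k(\xi_r,y)$ tends to a function $z(y)$. For some constant $z_*\ne0$ it satisfies $|z'/z_*-1|\le1/100$, and it takes the value $Z(\tau,\xi,s_1)$ in $|y-y_1|<\delta$.
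\end{lem}
\begin{proof}
Lemma \ref{symbol} applies to $T^k$. Let $\eta^{(k)}$ and $z^{(k)}$ be the derivatives of $r^{-1}\log G_k$ in $x$ and $y$. While the Pick function $\eta^{(k)}(\cdot,y)$ has its value at $i$ in a fixed compact subset of $\HH^-$, Lemma \ref{saddle} gives
\[
\log|G_{k+1}/G_k|=\nu\big(\Re h(x,\eta^{(k)})+o(1)\big),
\]
locally uniformly for $x\in\HH$ and $y$ near $y_1$. Differentiate in $x$ and $y$, and sum over $k$. For small $\tau$, the limits $\eta(\tau,x,y)$ and $z(\tau,x,y)$ satisfy
\[
\eta_\tau=h_x(x,\eta)+h_y(x,\eta)\eta_x,\qquad z_\tau=h_y(x,\eta)z_x,\qquad(\eta,z)|_{\tau=0}=(y,x).
\]
Both $z$ and $h(x,\eta)$ are constant along the characteristics $\dot x=-h_y$. Hence, for small $x\in\HH$,
\begin{equation}\label{char}
z\big(\tau,x,\eta_s(Z)\big)=Z,\qquad Z=Z(\tau,x,s).
\end{equation}

Let $g_k$ be the function $g$ of the sequence $\{\gamma_n^k\}$. By \eqref{gam}, and since $k\log r=o(r)$,
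\[
\limsup r^{-1}g_k(\omega r)\le\sup_{s>0}\big(Cs^\rho+Cs+s\log(e\omega/s)\big),
\]
which tends to $0$ with $\omega$. By the bound for the argument in \eqref{comp}, the $z^{(k)}$ are therefore asymptotically equicontinuous in $x\in\overline\HH$. So $z^{(k)}(\xi_r,\cdot)$ tends to a function satisfying \eqref{char} with $x=\xi$.

As $\tau\to0$, the map $s\mapsto\eta_s(Z)$ tends to $s\mapsto\eta_s(0)$, which is conformal near $s_1$. Moreover
\[
Z_s=-v(Z,s)\int_\xi^Z\partial_s(1/v)=-\frac{v(0,s)^{j+2}\phi(s)}{j+1}\,\tau^{j+1}\big(1+O(\delta+\tau)\big).
\]
This proves the claims about $z$.

Lemma \ref{norms}, with $\zeta$ a fixed multiple of $\tau$, gives $|G_k(\xi_r,y)|\le e^{C\tau r(1+|y|^2)}$. In the original normalization, $|P_n(\xi_r)|\ge c$ for $n=m$ or $n=m+1$. So $|T_r^kP_n(\xi_r)|\ge e^{-C\tau r}$, and Cauchy's estimate gives $\max_{|y|\le1}|G_k(\xi_r,y)|\ge e^{-C\tau r}$. The subharmonic functions $(\tau r)^{-1}\log|G_k(\xi_r,\cdot)|$ are thus bounded in $L^1_{\rm loc}$. They are harmonic on $\HH^-$, and the lower bound follows.
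\end{proof}

\subsection{Sequences of positive order: the reciprocal of the weight}

\begin{lem}\label{W}
Given $\ve\in(0,1)$, there are arbitrarily small $\tau>0$, and $\zeta\ge\tau/\ve$, such that for large $r$ some real polynomial $W$ has the following properties.
\begin{enumerate}
\item[(a)] $|W(x)|\le e^{\ve r(\tau+|x|)}$ on $\C$, and $\max_{|x|\le\ve\tau}|W|\ge e^{-\ve\tau r}$.
\item[(b)] $\big|T_r^k[We^{rxy}]-WT_r^{*k}[e^{rxy}]\big|\le e^{-\tau r/\ve}$ for $k\le3\tau r/\nu$, $|x|\le\tau$, $|y|\le1/\ve$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $s\in(s_0,1)$ with $C_0t_s<\ve$, and put $n=\lfloor sr\rfloor$ and $R=r\zeta$. In this proof $o(R)$ refers to letting first $r\to\infty$ and then $\zeta\to0$, and constants do not depend on $\zeta$. By \eqref{us} and \eqref{pj}, for $j\le n$,
\begin{equation}\label{pb}
|p_j(x)|\le e^{o(R)+\ve r|x|}\ \text{ on }\C,\qquad|p_j(x)|\le e^{o(R)+rx^2/(16\zeta)}\ \text{ on }\R.
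\end{equation}
Define
\[
Kf=\sum_{j<n}p_j\int_\R p_jf\chi\,dx,\qquad W=K1,\qquad\mathcal Ef=Kf-Wf.
\]
Then $W$ also satisfies \eqref{pb}, and $T_rK=KT_r^*$.

Let $j=n-1$ or $n$. We have $\int p_jf\chi=(\gamma_r/\gamma_j)^k\int p_j(T_r^{*k}f)\chi$. Apply Lemma \ref{norms} at a level $s'\in(s_0,s)$, with $k=\lfloor R/(4C_1\nu)\rfloor$. Since $E(s')<E(s)$, we get
\[
\Big|\int p_jf\chi\,dx\Big|\le e^{-2c_1R}\|f\|_{1/4}
\]
for some $c_1>0$. The Christoffel--Darboux formula expresses $\mathcal Ef(x)$ through two such integrals, with $f$ replaced by $z\mapsto(f(z)-f(x))/(z-x)$. Hence
\begin{equation}\label{err}
|\mathcal Ef(x)|\le e^{-2c_1R+o(R)+r|x|^2/(4\zeta)}\,\|f\|_{1/8}\max_{j\le n}|p_j(x)|.
\end{equation}
In particular $\|\mathcal Ef\|_A\le e^{-c_1R}\|f\|_{1/8}$ for a large constant $A$.

Now let $j=\lfloor s''r\rfloor$, with $s''$ so near $s_0$ that $\|p_j\|_{1/8}\le e^{c_1R}$. The potentials $r^{-1}\log|p_j|$ tend to $u_{s''}\ge0$ in $L^1_{\rm loc}(\R)$, so $\int p_j^2\chi\ge e^{-o(R)}$. By \eqref{err},
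\[
\int Wp_j^2\chi\ge\int p_j(Kp_j)\chi-e^{-c_1R/2}\ge\Big(\int p_j^2\chi\Big)^2-e^{-c_1R/2}\ge e^{-o(R)}.
\]
Put $\tau=\theta\zeta$, where $\theta\le\ve$ is a constant. By \eqref{pb} the range $|x|>\ve\tau$ contributes negligibly to the first integral. So (a) holds for small $\zeta$.

For (b), note that
\[
T_r^k[Wf]-WT_r^{*k}f=\mathcal ET_r^{*k}f-T_r^k\mathcal Ef,\qquad\|e^{rxy}\|_a=e^{R|y|^2/(4a)}.
\]
Let $f=e^{rxy}$ and $|x|\le\tau$. For small $\theta$ and $|y|^2\le c_1/16$, Lemma \ref{norms} bounds the right side by $e^{-c_1R/2}$. For $|y|\le2/\ve$, the same lemma with a large index $a$ bounds the left side by $e^{c_2R}$, where $c_2>0$ is as small as we wish once $\theta$ is small. The three circles theorem gives a bound $e^{-c_3R}$ on $|y|\le1/\ve$, with $c_3>0$ independent of $\theta$. Take $\theta\le\ve c_3$.
\end{proof}

From now on $\ve$ is small, and the constants $C$ in front of $\ve$ or $\tau$ are independent of both.

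\begin{lem}\label{nozeros}
For large $r$, $W$ has no zeros in $|x|\le\delta\tau$.
\end{lem}
\begin{proof}
Suppose that $W(\xi_r)=0$, where $\xi_r\in\overline\HH$, $\xi_r\to\xi$ and $|\xi|\le\delta\tau$. Put
\[
U(w)=(\ve\tau r)^{-1}\log|W(Z(\tau w,\xi,s_1))|.
\]
The map $w\mapsto Z(\tau w,\xi,s_1)$ is close to the affine map $\xi+v(0,s_1)\tau w$. By (a), $U\le C$ on a large fixed disc, and $\max U\ge-1$ on the disc of half the radius. By the two-constants theorem, $\max_{[1.9,2.1]}U\ge-C$. So for a large constant $K$, the maximum of $U(w)-K\Re(w-2)^2$ on $[1,3]$ is at least $-C$, and is attained at some $w_r\in[3/2,5/2]$.

Comparison with harmonic measure in the two half-discs about $w_r$ shows that this subharmonic function exceeds its value at $w_r$ by at most $C|\Im w|$ on $|w-w_r|\le1/4$. With (a) for larger distances, we obtain, for $z_r=Z(\tau w_r,\xi,s_1)$,
\[
|W(z_r)|\ge e^{-C\ve\tau r},\qquad|W(z_r+z)|\le|W(z_r)|e^{C\ve r|z|}\quad(z\in\C).
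\]
By \eqref{borel}, $W(z_r+z)=W(z_r)\int e^{r\omega z}d\varpi(\omega)$, where $|\omega|\le\delta/10$, $\int d\varpi=1$ and $\|\varpi\|\le2$.

We may assume that $w_r$ converges. Let $k=\lfloor w_r\tau r/\nu\rfloor$. By Lemma \ref{flow} there is $y_r$ with $|y_r-y_1|<\delta$ and $\partial_y\log G_k(\xi_r,y_r)=rz_r$. Write
\[
G_k(\xi_r,y_r+y)=G_k(\xi_r,y_r)\,e^{rz_ry+r\Psi(y)}.
\]
Then $\Psi(0)=\Psi'(0)=0$, and $|\Psi''/z_*-1|\le1/50$ for $|y|\le2\delta$. The value of $T_r^k[We^{rx(y_r+y)}]$ at $\xi_r$ is
\[
W(z_r)G_k(\xi_r,y_r)e^{rz_ry}\int e^{r\Psi(y+\omega)}d\varpi(\omega).
\]
By (b) this is at most $e^{-\tau r/\ve}$ in modulus, while the factor before the integral is at least $e^{-C\tau r}$. So the integral is exponentially small for $|y|\le\delta$.

Integrate it along the diameter $I$ of $|y|\le\delta$ on which $z_*y^2\le0$. For each $\omega$, Cauchy's theorem moves $I+\omega$ back to $I$ with an exponentially small error. Thus $\int_Ie^{r\Psi}dy$ is exponentially small. By Laplace's method it has exact order $r^{-1/2}$, a contradiction.
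\end{proof}

\begin{prop}\label{case3}
If $\sigma=1$ and $\psi$ has positive order, then $\mu$ is Gaussian.
\end{prop}
\begin{proof}
By Lemma \ref{nozeros}, property (a) and Harnack's inequality, $\big|\log|W|\big|\le C\ve\tau r$ and $|W'/W|\le C\ve r$ on $|x|\le\delta\tau/2$. There we write
\[
W(0)\chi/W=e^{-rV_r},\qquad V_r(0)=0.
\]
Along a subsequence $V_r\to V$, where $V$ is real on $\R$ and $|V'|\le C\ve$.

{\bf Step 1: $V'(0)=0<V''(0)$.} Fix $x\in\HH$ near $0$, and use (b) with $k=1$ and with the number $y+2x/\zeta$ in place of $y$. Evaluate the first term by Lemma \ref{saddle}, and bound the second by \eqref{Tt} and \eqref{mono}. This gives
\begin{equation}\label{sym}
\Re h(x,y+V'(x))\le\Re h(x,-\bar y)\qquad(|y-y_1|\le\delta).
\end{equation}
Take $y=y_1-\frac12\Re V'(x)$. Since $\Re h$ strictly decreases with $\Im y$, we get $\Im V'\ge0$. So either $V'$ is constant or $V''(0)>0$.

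For small real $x$, \eqref{sym} persists, and replacing $y$ by $-\bar y-V'(x)$ shows that equality holds near $y_1$. Hence $h_y(x,\cdot)$ is imaginary at $y_1+V'(x)/2$. This point is $\eta_s(x)$ for some complex $s$ near $s_1$. As $v(x,\bar s)=-\overline{v(x,s)}$, we get $v(x,\bar s)=v(x,s)$. For $x\ne0$ the function $v(x,\cdot)$ is injective on a fixed neighborhood of $s_1$, because $\phi(s_1)\ne0$. So $s$ is real. Letting $x\to0$ gives $V'(0)=0$, by Lemma \ref{center}.

Suppose that $V'\equiv0$. Then $h(x,y_1)=E(s)$ is real for all small real $x$. For two such points $x<x'$, the function $h(x',\cdot)-h(x,\cdot)$ has non-positive imaginary part on $\HH^-$ and is real at $y_1$. It is therefore constant, and it is zero by \eqref{hold} as $y\to0$. So $h$ does not depend on $x$, and neither does $\eta_1$, which is absurd. Hence $V''(0)>0$.

{\bf Step 2: identification of $\mu$.} Let $\Omega$ be the Taylor polynomial of $W(0)/W$ of degree $\lfloor\delta\tau r/8\rfloor$. By Cauchy's estimates, $|\Omega(x)|\le Cre^{r|x|/4}$ on $\C$, and $\Omega W/W(0)=1+O(e^{-cr})$ on some disc $|x|\le2d$. Choose $d$ so small that $V>0$ on $[-d,d]\setminus\{0\}$.

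Let $p,q$ be fixed polynomials in the original variable. Represent $q\Omega$ by \eqref{borel} and apply (b) with $k=1$. On $[-d,d]$ we get
\[
T_r^t[q\Omega\chi]=\frac\chi W\,T_r[Wq\Omega]+O(e^{-cr})=e^{-rV_r}T_rq+O(e^{-cr}),
\]
where the second equality follows from \eqref{T} with $a$ large. Multiply by $p$ and integrate over $[-d,d]$. When $T_r^t$ is moved onto $p$, the end terms are exponentially small, because $V(\pm d)>0$. Therefore
\[
\int_{-d}^d(p\,T_rq-q\,T_rp)\,e^{-rV_r}dx=O(e^{-cr}).
\]

Let $\mu_r$ be the probability measure proportional to $e^{-rV_r}dx$ on $[-d,d]$, carried back to the original variable. Since $\gamma_r=e^{o(r)}$, we have shown that $\int P_iP_j\,d\mu_r\to0$ whenever $\gamma_i\ne\gamma_j$. So $\int P_j\,d\mu_r\to0$ for $j\ge\max(m,1)$. For $1\le j<m$ the same follows by descending induction, since $P_{m-j}P_m$ is a positive multiple of $P_j$ plus a combination of higher $P_l$.

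Thus the moments of $\mu_r$ tend to those of $\mu$. By Step 1 and Laplace's method, the standardized moments of $\mu_r$ tend to those of the normal law. Hence $\mu$ is Gaussian.
\end{proof}

Propositions \ref{case1}, \ref{case2} and \ref{case3} prove Theorem \ref{main}. Recall that $\{\phi(n)\}$ is a Hermite multiplier sequence for every $\phi$ in the Laguerre--P\'olya class with non-negative Taylor coefficients \cite{BC}. We obtain the following characterization.

\begin{cor}
For a system $\mathcal P$ of orthogonal polynomials, the following are equivalent.
\begin{enumerate}
\item $\mathcal P$ is the Hermite system, up to an affine change of variable.
\item The $\mathcal P$-multiplier sequences are exactly the Hermite multiplier sequences.
\item $\{a^n\}$ is a $\mathcal P$-multiplier sequence for some real $a$ with $|a|>1$.
\item Some $\mathcal P$-multiplier sequence is not of polynomial growth.
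\end{enumerate}
\end{cor}

\section{A note on non-orthogonal bases}\label{note}
Theorem \ref{ftw} holds whenever each $P_n$ has degree $n$ and only simple real zeros \cite{FTW}. Theorem \ref{main} fails in this generality, even if consecutive polynomials interlace. Consider
\[
B_n(x)=\cos(D)x^n=\tfrac12\big((x+i)^n+(x-i)^n\big).
\]
These polynomials have simple real zeros, which interlace because $B_n'=nB_{n-1}$. Since $\cos3D=(2\cos2D-1)\cos D$, the operator $B_n\mapsto3^nB_n$ sends $f$ to $[(2\cos2D-1)f](3x)$. It preserves real-rootedness by the Hermite--Poulain theorem. So $\{3^n\}$ is a transcendental multiplier sequence for a basis which is not of Hermite type.

\section{Open problems}\label{open}
Our proof uses both the three-term recurrence and the positivity of $\mu$. Section \ref{note} shows that some such structure is needed.

\begin{prob}
Determine the simple sets which satisfy a recurrence $xP_n=\sum_{j=-d}^{1}a_{n,j}P_{n+j}$ of fixed length and have a transcendental multiplier sequence.
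\end{prob}

The proof also relies on compactness, and gives no information in bounded degree.

\begin{prob}
Suppose that $P_n\mapsto2^nP_n$ preserves real-rootedness up to degree $N$, and that $\mu$ has mean zero and variance one. How close, in terms of $N$, must $\mu$ be to the normal law?
\end{prob}

\end{document}
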